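\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, microtype}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}

\title[Simplicity of groups of unitaries]{Simplicity of groups of unitaries via the inverse function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chand and Robert: in a simple unital C*-algebra, the derived group of the identity component of the unitary group is simple modulo its center. Apart from functional calculus, the only tool is the inverse function theorem for Banach spaces. The argument also covers fully noncentral subgroups in any unital C*-algebra with two orthogonal full positive elements.
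\end{abstract}

\maketitle

\section{Introduction}

For a unital C*-algebra $A$, write $U_0(A)$ for the identity component of its unitary group and $DU_0(A)$ for the derived group of $U_0(A)$. When $A=M_n(\C)$ with $n\geq 2$, the quotient of $DU_0(A)$ by its center is the simple group $PSU(n)$. Versions of this fact were obtained for factors by Kadison and de la Harpe (\cite{kadison, delaHarpe}), for simple AF algebras by de la Harpe and Skandalis (\cite{HS85}), and for certain simple AH algebras by Thomsen (\cite{thomsen}). Robert proved it for simple unital C*-algebras with a nontrivial projection (\cite{robert}), and the general case is due to Chand and Robert (\cite{CR}). We leave aside $A=\C$, where the group is trivial.

\begin{theoremA}[Chand--Robert]\label{simple}
For every simple unital C*-algebra $A\neq\C$, the quotient of $DU_0(A)$ by its center is a simple group.
\end{theoremA}

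Simplicity is meant in the algebraic sense, so normal subgroups are not assumed to be closed. The proof in \cite{CR} first shows that commutators are sums of boundedly many elements of a given conjugation invariant set. This involves identities for noncommutative polynomials, computations with square zero elements, and Cuntz comparison. The result is then applied to $C([0,1],A)$ and carried over to the group by theorems of \cite{robert} that rest on the first Kashiwara--Vergne equation. Later work treats closed normal subgroups (\cite{AD}) and invariant additive subgroups of rings (\cite{GLT}), but we know of no other proof of Theorem \ref{simple}.

The proof below uses none of these results, and it yields a more general statement at no extra cost. A subset of $A$ is \emph{full} if it lies in no proper closed two-sided ideal. A set $H\subseteq A$ is \emph{fully noncentral} if $\{ua-au:u\in H,\ a\in A\}$ is full.

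\begin{theoremA}\label{general}
Suppose that the unital C*-algebra $A$ contains full positive elements $p,q$ with $pq=0$. Then every fully noncentral subgroup of $U_0(A)$ normalized by $DU_0(A)$ contains $DU_0(A)$.
\end{theoremA}

In \cite{CR} the algebra is assumed to have a full element $x$ with $x^2=0$. In that case one can take $p=x^*x$ and $q=xx^*$.

Let us describe the idea. To show that a normal subgroup $N$ of a compact simple Lie group is open, one applies the inverse function theorem to a product of commutator maps. In our setting the derivative of such a product takes values in the span of the additive commutators, which may be neither dense nor closed. We therefore append one more factor, taken from a group $K_p$ of unitaries supported on $p$. The derivative can then be made the identity, and we obtain
\[
U_0(A)=NK_p=NK_q.
\]
Since $K_p$ and $K_q$ commute, dividing by $N$ leaves an abelian group.

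Several ingredients have earlier sources. The use of commutator maps just recalled goes back to van der Waerden (\cite{vdW}). Commuting subgroups with disjoint supports are a standard device in simplicity proofs for transformation groups (e.g., \cite{epstein}). Unitaries are pushed into a hereditary subalgebra modulo commutators in \cite{HS84, NR}; the point here is to do so modulo $N$. Lemma \ref{ergodic} is the usual Ces\`aro estimate from the mean ergodic theorem. Lemma \ref{dense} is close to the results on closed subgroups in \cite{robert}, where closed spans of normal subgroups are studied as Lie ideals, and its proof adapts Herstein's argument for subrings that are Lie ideals (\cite[Chapter 1]{herstein}).

Sections \ref{prelim}--\ref{mult} contain the complete proofs of Theorems \ref{simple} and \ref{general}. Section \ref{bng} is a supplement, in which we deduce the uniform version of the theorem that \cite{CR} uses for bounded normal generation. The automatic continuity results and the counterexamples of \cite{CR} are not treated here.

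\section{Preliminaries}\label{prelim}

We fix a unital C*-algebra $A$ and abbreviate $G=U_0(A)$ and $D=DU_0(A)$. The real Banach space of skewadjoint elements of $A$ is denoted by $\uu$, and the Banach algebra of bounded linear operators on $A$ by $\LL(A)$.

We write $[x,y]=xy-yx$ and $(u,v)=uvu^{-1}v^{-1}$. For sets, $[X,Y]$ is the linear span of the elements $[x,y]$, and $(X,Y)$ is the group generated by the elements $(x,y)$. If a subgroup $H\subseteq G$ is normalized by $D$, then $(H,D)$ is a normal subgroup of $D$ contained in $H$.

For $u\in G$, define $\Delta_u\in\LL(A)$ by $\Delta_u(a)=uau^*-a$. Then
\begin{equation}\label{delta}
\Delta_u(a)=[u,a]u^*\quad\text{and}\quad [u,a]=\Delta_u(au).
\end{equation}
In particular, $\Delta_u(A)=[u,A]$. Define also a smooth map $c_u\colon\uu\to A$ by
\[
c_u(a)=(u,(u,e^a)).
\]
Since $(u,e^a)\in D$, this map takes values in $(H,D)$ whenever $u\in H$. If $\gamma$ is a smooth unitary valued map with $\gamma(0)=1$, then by the product rule $(u,\gamma)=(u\gamma u^*)\gamma^{-1}$ has derivative $\Delta_u\circ\gamma'(0)$ at $0$. Applying this twice gives
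\begin{equation}\label{derivative}
c_u(0)=1,\qquad c_u'(0)a=\Delta_u^2(a)\quad(a\in\uu).
\end{equation}

The next lemma lets us pass from $\Delta_u^2$ back to $\Delta_u$.

\begin{lemma}\label{ergodic}
For each $u\in G$ there are $P_n\in\LL(A)$ such that $\Delta_u^2P_n\to\Delta_u$ in operator norm. In particular, a closed subspace of $A$ that contains $\Delta_u^2(A)$ contains $[u,A]$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the isometry $a\mapsto uau^*$, so that $\Delta_u=\alpha-\id$, and put $M_n=\frac1n\sum_{k=0}^{n-1}\alpha^k$. The polynomial $1-\frac1n\sum_{k=0}^{n-1}t^k$ is divisible by $t-1$, so $\id-M_n=\Delta_uP_n$ with $P_n$ a polynomial in $\alpha$. Then
\[
\Delta_u-\Delta_u^2P_n=\Delta_uM_n=\tfrac1n(\alpha^n-\id),
\]
which has norm at most $2/n$.
\end{proof}

\section{The additive setting}\label{add}

In this section we solve the linearized problem. The first step is to see that the subgroups in question span dense subspaces.

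\begin{lemma}\label{dense}
Let $H$ be a fully noncentral subgroup of $G$ normalized by $D$. Then the linear span of $(H,D)$ is dense in $A$.
\end{lemma}

\begin{proof}
The closed linear span $S$ of the group $(H,D)$ is a subalgebra of $A$. For $u\in H$ the map $c_u$ takes values in $S$, so $\Delta_u^2(\uu)\subseteq S$ by \eqref{derivative}, and hence $\Delta_u^2(A)\subseteq S$. Lemma \ref{ergodic} gives $[H,A]\subseteq S$. Since $(H,D)\subseteq H$, we also have $[S,A]\subseteq S$.

Consider the closed right ideal $J=\{z\in A:zA\subseteq S\}$. It is two-sided, because
\[
xza=zax-[za,x]\in S\qquad(z\in J,\ x,a\in A).
\]
For $u\in H$ and $y\in S$ we have $[u,y]\in J$, because
\[
[u,y]a=[u,ya]-y[u,a]\in S\qquad(a\in A).
\]
By \eqref{delta}, it follows that $\Delta_u^2(A)\subseteq\Delta_u(S)\subseteq J$. A second application of Lemma \ref{ergodic} gives $[H,A]\subseteq J$. As $H$ is fully noncentral, $J=A$, and so $S=A$.
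\end{proof}

\begin{lemma}\label{linear}
Let $N$ be a subset of $G$ with dense linear span, and let $b\in A$ be full and positive. Then there are $u_1,\ldots,u_n\in N$ and bounded real linear maps $T_0,\ldots,T_n\colon\uu\to\uu$ such that
\begin{equation}\label{decomposition}
a=\sum_{j=1}^n\Delta_{u_j}^2(T_ja)+b(T_0a)b\qquad(a\in\uu).
\end{equation}
\end{lemma}

\begin{proof}
Let $\RR$ be the right ideal of $\LL(A)$ generated algebraically by the operator $a\mapsto bab$ and the operators $\Delta_u^2$, $u\in N$. Its norm closure $\overline\RR$ is again a right ideal. For $u\in N$, it contains $\Delta_u$ by Lemma \ref{ergodic}, and hence $\ad_u=[u,\,\cdot\,]$ by \eqref{delta}. Since $x\mapsto\ad_x$ is linear and bounded, $\ad_x\in\overline\RR$ for all $x\in A$.

The element $b^2$ is full, and a dense ideal of $A$ contains $1$. Thus $1=\sum_{k=1}^m x_kb^2y_k$ for some $x_k,y_k\in A$, and so
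\[
a=\sum_{k=1}^m[x_kb,\,by_ka]+b\Big(\sum_{k=1}^m y_kax_k\Big)b\qquad(a\in A).
\]
This shows that $\id\in\overline\RR$. Hence the right ideal $\RR$ contains an invertible operator, and therefore $\id\in\RR$. In other words, \eqref{decomposition} holds with some $T_j\in\LL(A)$. The operators $\Delta_u$ and $a\mapsto bab$ commute with the involution, so for $a\in\uu$ the equation remains true when each $T_ja$ is replaced by its skewadjoint part.
\end{proof}

\section{The multiplicative setting}\label{mult}

For a positive element $b\in A$, let $K_b$ be the subgroup of $G$ generated by $\{e^{bab}:a\in\uu\}$.

\begin{theorem}\label{factorization}
Let $N$ be a normal subgroup of $D$ with dense linear span in $A$, and let $b\in A$ be full and positive. Then $G=NK_b$.
\end{theorem}

\begin{proof}
Take $u_j$ and $T_j$ from Lemma \ref{linear}, and define
\[
\Phi(a)=c_{u_1}(T_1a)\cdots c_{u_n}(T_na)\,e^{b(T_0a)b}\qquad(a\in\uu).
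\]
This is a smooth map with values in $NK_b$, and $\Phi(0)=1$. By \eqref{derivative} and \eqref{decomposition}, $\Phi'(0)a=a$ for all $a\in\uu$. The logarithm is smooth near $1$, where it sends unitaries into $\uu$. So $\log\circ\,\Phi$ is a smooth map from a neighborhood of $0$ in $\uu$ to $\uu$ that fixes $0$ and has derivative $\id$ there. By the inverse function theorem, its range is a neighborhood of $0$. Exponentiating, we see that $NK_b$ is a neighborhood of $1$ in $G$.

For $g\in G$, the group $g^{-1}Ng$ is again normal in $D$ and has dense linear span. Hence $NgK_b=g(g^{-1}Ng)K_b$ is a neighborhood of $g$. The double cosets $NgK_b$ are therefore open. They partition the connected group $G$, so there is only one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Since $pq=qp=0$, the groups $K_p$ and $K_q$ commute elementwise.

\emph{Claim}: Let $L$ be $D$ or $G$, and let $N\subseteq D$ be a normal subgroup of $L$ with dense linear span in $A$. Then $L/N$ is abelian.

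Indeed, $G=NK_p=NK_q$ by Theorem \ref{factorization}, and so $L=N(L\cap K_p)=N(L\cap K_q)$. Thus two subgroups that commute with each other both map onto $L/N$, and the claim follows.

Now let $H\subseteq G$ be a fully noncentral subgroup normalized by $D$. By Lemma \ref{dense}, $(H,D)$ has dense linear span. Then so does $D$. Hence the closure of $[D,A]$ contains $[H,A]$, and $D$ is fully noncentral. By Lemma \ref{dense} again, $(D,D)$ has dense linear span. The claim now shows that $G/(D,D)$ and $D/(H,D)$ are abelian. Therefore
\[
D\subseteq(D,D)\subseteq(H,D)\subseteq H.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
As $A\neq\C$, some selfadjoint element has at least two points in its spectrum. Functional calculus gives nonzero positive elements $p,q$ with $pq=0$, and these are full because $A$ is simple. If a normal subgroup $H$ of $D$ is not contained in the center of $D$, then $[H,A]$ is nonzero, hence full. So $H=D$ by Theorem \ref{general}.

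Finally, the quotient of $D$ by its center is not trivial. Indeed, $A$ is noncommutative and spanned by $G$, so Lemma \ref{dense} applies with $H=G$. Thus $D$ has dense linear span and cannot be abelian.
\end{proof}

\section{Bounded normal generation}\label{bng}

Since Theorem \ref{general} does not require simplicity, we can apply it to algebras of bounded $A$-valued functions and obtain uniform bounds. This gives \cite[Theorem 4.2]{CR} under our weaker hypothesis on $A$. To state the conclusion in the same form we need one published result, which was not used above: if $B$ is a unital C*-algebra without one-dimensional representations and $x,y\in B$ are selfadjoint, then $e^{[x,y]}\in DU_0(B)$ (\cite[Theorem 6.2]{robert}).

We write $X^n$ for the set of $n$-fold products of elements of $X$.

\begin{theorem}
Let $A$ be as in Theorem \ref{general}, and let $X=X^{-1}$ be a fully noncentral subset of $U_0(A)$ that is stable under conjugation by $DU_0(A)$. Then there is $n\in\N$ such that $e^{[a,b]}\in X^n$ for all selfadjoint contractions $a,b\in A$.
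\end{theorem}

\begin{proof}
Let $\Lambda$ be the set of pairs of selfadjoint contractions in $A$, and embed $A$ in $B=\ell^\infty(\Lambda,A)$ as the constant functions. The two algebras share a unit, so full subsets of $A$ are full in $B$. Thus $B$ satisfies the hypothesis of Theorem \ref{general}, and in particular it has no one-dimensional representations. Put
\[
H=\{w\in U_0(B):w(\Lambda)\subseteq X^n\text{ for some }n\geq1\}.
\]
This is a subgroup of $U_0(B)$. It contains $X$, so it is fully noncentral. It is normalized by $DU_0(B)$, because point evaluations map $DU_0(B)$ into $DU_0(A)$. Hence $DU_0(B)\subseteq H$ by Theorem \ref{general}. In particular $e^{[x,y]}\in H$, where $x,y\in B$ are the two coordinate functions on $\Lambda$. This is the assertion of the theorem.
\end{proof}

\end{document}
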